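\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\sqs}{\sqsubseteq}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\TELn}{\ensuremath{\mathcal{TEL}^{\circ}}}
\newcommand{\TELf}{\ensuremath{\mathcal{TEL}^{\circ}_{\mathit{future}}}}
\newcommand{\TELl}{\ensuremath{\mathcal{TEL}^{\circ}_{\mathit{lin}}}}

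\title{Recognising Ultimate Periodicity in Temporal\\
Description Logics Using Finite Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ultimate periodicity of the TBox is the standard condition for decidable
query answering in \TELn, the extension of \EL{} with the temporal
operator $\Next^k$. We show that this property of an infinite model can
always be certified on a finite window of time. Recognising it, a problem
left open by Bourgaux, Gnatenko and Thomazo, turns out to be
$\Sigma_1$-complete. The periodic model can be computed whenever it
exists, so one algorithm answers atomic queries for all ultimately
periodic TBoxes, although within no computable time bound. We also find
the exact point at which undecidability begins: one conjunction and one
pair of existential restrictions over a rigid role suffice, even for data
complexity. Finally, the future fragment with one rigid concept name
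expresses every recursively enumerable set of integers.
\end{abstract}

\section{Introduction}

In \emph{ontology-mediated query answering}, a query is evaluated over
data (an ABox) together with the consequences that follow from background
knowledge (a TBox). The description logic \EL{} \cite{BBL05} is a common
choice for the TBox because it keeps this task tractable. When the data
are timestamped, the TBox should also be able to speak about time. We
study \TELn, introduced by Guti\'errez-Basulto, Jung and Kontchakov
\cite{GJK16}, which adds to \EL{} the operator $\Next^k$ (in $k$ instants,
for $k\in\Z$) and \emph{rigid} roles, which do not change over time.

\begin{example}\label{ex:init}
A case is audited three and five years after it is opened. Each audit
opens a follow-up case, and a case is audited again whenever one of its
follow-up cases is. With a rigid role $\mn{followUp}$, this reads:
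\begin{gather*}
\mn{Open}\sqs\Next^3\mn{Audit}\qquad \mn{Open}\sqs\Next^5\mn{Audit}\\
\mn{Audit}\sqs\exists\mn{followUp}.\mn{Open}\qquad
\exists\mn{followUp}.\mn{Audit}\sqs\mn{Audit}
\end{gather*}
A case opened at time $0$ is audited at times $3,5,6,8,9,10,\dots$
\end{example}

A TBox is \emph{ultimately periodic} if all such sets of time points
eventually repeat, in both directions. For a fixed TBox with this
property, atomic queries can be answered in polynomial space
\cite{GJK16}. The algorithm, however, needs to be given the periodic
pattern. For other combinations of ontologies and time, see the survey
\cite{AKKRWZ17}.

Bourgaux, Gnatenko and Thomazo \cite{BGT25} showed that the future
fragment \TELf{} corresponds to unary conjunctive grammars \cite{Okh01}.
They deduced that some TBoxes are not ultimately periodic, and that query
answering is undecidable for combined complexity, both in \TELn{} and in
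\TELf{} with rigid concept names. Gnatenko and Kontchakov \cite{GK26} have
since generalised the correspondence to one between \TELn{} and resolved
systems of equations over sets of integers. The least solutions of these
systems are exactly the recursively enumerable (r.e.)\ sets \cite{JO16}.
Undecidability for data complexity in unrestricted \TELn{} follows, and we
treat it as known.\footnote{We had access only to the abstract and the
opening of \cite{GK26}, so we cannot exclude further overlap with it. The
parts of the correspondence that we use are proved below.}

It is asked in \cite{BGT25} whether ultimate periodicity is decidable
and, correspondingly, whether one can tell if all nonterminals of a unary
conjunctive grammar generate regular languages. The definition only puts
ultimate periodicity in the class $\Sigma_3$ of the arithmetical
hierarchy. One can guess a periodic model, but must then check that each
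of its infinitely many facts is derivable. With past operators, a
derivation may visit time points arbitrarily far beyond the fact that it
derives, so induction on time is of no help. Indeed, periodicity of a
\emph{single} set of time points is $\Sigma_3$-complete
(Remark~\ref{rem:single}).

Our main result is that periodicity of the whole TBox nevertheless always
has a finite certificate. In Section~\ref{sec:window} we show that a
periodic pattern observed between distances $m$ and $2m$ from the origin
forces ultimate periodicity. This gives an algorithm that halts exactly on
the ultimately periodic \TELn-TBoxes and outputs their patterns. In
Section~\ref{sec:basic} we encode every system of equations in a TBox with
five concept names, one conjunction and one pair of existential
restrictions. Section~\ref{sec:consequences} draws the consequences. Both
problems of \cite{BGT25} are $\Sigma_1$-complete. The hardness of ultimate
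periodicity, and that of query answering for data complexity, already hold
for these small TBoxes, from which no ingredient can be dropped. Query
answering in \TELf{} with one rigid concept name is undecidable for data
complexity too. In contrast, query answering with ultimately periodic
TBoxes is decidable for combined complexity. Four proofs are deferred to
the appendix.

\section{Preliminaries}

\subsection{The \TELn{} temporal description logic}

\paragraph{Syntax}
We follow \cite{GJK16,BGT25}. There are individual names, concept names
and role names, and each role name is either \emph{rigid} or \emph{local}.
An \emph{ABox} $\A$ is a finite set of facts $A(a,n)$ and $r(a,b,n)$ with
$n\in\Z$. A \TELn-\emph{TBox} $\T$ is a finite set of inclusions
\[
A\sqs\Next^n B\qquad A\sqcap A'\sqs B\qquad
\exists r.A\sqs B\qquad A\sqs\exists r.B
\]
with concept names $A,A',B$ and $n\in\Z$. It is in \TELf{} if always
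$n\geqslant0$, and in \TELl{} if it has no conjunction.

\paragraph{Semantics}
An interpretation has a domain that contains the individual names, and
provides an ordinary description logic interpretation over this domain for
each time $t\in\Z$. A rigid role has the same extension at all times. An
element is in $\Next^nA$ at time $t$ if it is in $A$ at time $t+n$. A fact
must hold at its timestamp and an inclusion at all times. Entailment is
defined as usual. Declaring a concept name $Q$ \emph{rigid} amounts to
adding $Q\sqs\Next Q$ and $Q\sqs\Next^{-1}Q$.

\paragraph{Query answering and ultimately periodic TBoxes}
\emph{Temporal atomic query answering} (TAQA) asks whether
$(\T,\A)\models A(a,n)$. For \emph{data complexity} $\T$ is fixed, and for
\emph{combined complexity} it is part of the input. The \emph{shift sets}
of $\T$ are the sets
\[
S_\T(A,B)=\{n\in\Z\mid \T\models A\sqs\Next^nB\}.
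\]
A set $U\subseteq\Z$ is \emph{semilinear} if, for some $k$ and
$p\geqslant1$, we have $n\in U\Leftrightarrow n+p\in U$ for all
$n\geqslant k$ and $n\in U\Leftrightarrow n-p\in U$ for all
$n\leqslant-k$. These are the subsets of $\Z$ definable in Presburger
arithmetic. They are thus closed under union, intersection and the sum
$U+V=\{u+v\mid u\in U,\ v\in V\}$. A TBox is \emph{ultimately periodic} if
all its shift sets are semilinear. Every \TELl-TBox is ultimately periodic
\cite{BGT25}. We write $\Sigma_1$ for the class of r.e.\ sets, and
completeness refers to many-one reductions.

\subsection{Equations over sets of integers}

\paragraph{Syntax and semantics}
A \emph{system} $\E$ is a finite set of \emph{rules} of the forms
\begin{equation}\label{eq:rules}
X\supseteq\{c\}\qquad X\supseteq Y\cap Z\qquad X\supseteq Y+Z
\end{equation}
where $c\in\Z$ is a \emph{constant} and the variables range over subsets
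of $\Z$. Every system has a least solution $L=(L_X)_X$, and $n\in L_X$
iff this statement has a finite \emph{derivation} by the rules. Joining
the rules for each variable by union gives a resolved system in the sense
of \cite{JO16} with the same least solution. We call the sets $L_X$ the
\emph{components} of $\E$, and call $\E$ \emph{periodic} if all of them
are semilinear.

We write $X\supseteq Y$ for $X\supseteq Y\cap Y$, and use nested
expressions as shorthand: each subexpression gets a fresh variable. By the
closure properties above, these variables do not affect periodicity. A
system is \emph{non-negative} if all its constants are. Non-negative
systems are unary conjunctive grammars in another notation, and semilinear
components correspond to regular languages.

\paragraph{Expressiveness}
We use two published results. The first is proved in \cite{JO10} for the
languages of trellis automata. This class effectively contains the linear
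context-free languages and is effectively closed under Boolean operations
\cite{CGS84,Okh04}.

\begin{theorem}[Je\.z and Okhotin \cite{JO10}]\label{thm:JO}
Let $U$ be a set of positive integers whose decimal notations form a given
Boolean combination of linear context-free languages. One can construct a
non-negative system that has $U$ as a component.
\end{theorem}

\begin{theorem}[Baker and Book \cite{BB74}]\label{thm:BB}
From a deterministic Turing machine $M$ one can construct two linear
context-free languages whose intersection is
$\mathrm{VALC}(M)=\{w\,\natural\,C_M(w)\mid M\text{ accepts }w\}$. Here
$\natural$ is not an input symbol and the word $C_M(w)$ encodes the
computation on $w$.
\end{theorem}

The next lemma is a standard application of B\"uchi's theorem
(Appendix~\ref{app:prelim}).

\begin{lemma}\label{lem:freeze}
If $L_Z$ is semilinear for every rule $X\supseteq Y+Z$ of $\E$, then $\E$
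is periodic.
\end{lemma}

\paragraph{From TBoxes to systems and back}
We recall the correspondence of \cite{BGT25,GK26}, which goes back to the
quasimodels of \cite{GJK16}. The system $\E_{\T,\A}$ has a variable
$X_{d,B}$ for each concept name $B$, and each concept or individual name
$d$, occurring in $(\T,\A)$. Its rules are the following, for all $d$.
\begin{align}
&X_{A,A}\supseteq\{0\} &&\text{for each concept name }A\label{eq:seed}\\
&X_{a,A}\supseteq\{n\} &&\text{for }A(a,n)\in\A\label{eq:fact}\\
&X_{d,B}\supseteq X_{d,A}+\{n\} &&\text{for }A\sqs\Next^nB\in\T\label{eq:shift}\\
&X_{d,B}\supseteq X_{d,A}\cap X_{d,A'} &&\text{for }A\sqcap A'\sqs B\in\T\label{eq:conj}\\
&X_{d,B}\supseteq X_{d,A}+X_{C,D} &&\text{for }A\sqs\exists r.C,\ \exists r.D\sqs B\in\T\label{eq:null}\\
&X_{a,B}\supseteq X_{b,D} &&\text{for }r(a,b,n)\in\A,\ \exists r.D\sqs B\in\T\label{eq:edge}
\end{align}
If $r$ is local, $X_{C,D}$ is replaced by $X_{C,D}\cap\{0\}$ in
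\eqref{eq:null}, and $X_{b,D}$ by $X_{b,D}\cap\{n\}$ in \eqref{eq:edge}.
We write $\E_\T$ when $\A$ is empty.

\begin{proposition}\label{prop:corr}
In the least solution of $\E_{\T,\A}$, the value of $X_{A,B}$ is
$S_\T(A,B)$ and the value of $X_{a,B}$ is
$\{n\mid(\T,\A)\models B(a,n)\}$. In particular, $\T$ is ultimately
periodic iff $\E_\T$ is periodic.
\end{proposition}

The proof is in Appendix~\ref{app:prelim}. Conversely, given $\E$, regard
its variables as concept names and take a fresh concept name $I$. The TBox
$\T_\E$ contains $I\sqs\Next^cX$ for each rule $X\supseteq\{c\}$, and
$Y\sqcap Z\sqs X$ for each rule $X\supseteq Y\cap Z$. For each rule
$X\supseteq Y+Z$ it contains $Y\sqs\exists r.I$ and $\exists r.Z\sqs X$,
with a fresh rigid role $r$. The rules for the variables $X_{I,\cdot}$
then reproduce $\E$, so $S_{\T_\E}(I,X)=L_X$. If $\E$ is non-negative,
$\T_\E$ is in \TELf.

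\section{Periodic systems and finite windows}\label{sec:window}

This section proves our main result.

\begin{theorem}[Effective Periodicity]\label{thm:effective}
There is an algorithm that, given a system, halts iff the system is
periodic, and then outputs a Presburger definition of every component.
Hence there is an algorithm that, given a \TELn-TBox, halts iff the TBox
is ultimately periodic, and then outputs all its shift sets.
\end{theorem}

Equality of a set with its translate is not a property that can be proved
by induction on derivations. We therefore work with one half of it:
closure under steps \emph{towards} the origin. Throughout this section,
$\E$ is a system with rules of the forms \eqref{eq:rules} and least
solution $L$.

\begin{definition}
A pair $(m,p)$ is \emph{admissible} if $1\leqslant p\leqslant m$ and
$|c|<2m$ for every constant $c$ of $\E$. A set $U\subseteq\Z$ is
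\emph{$(m,p)$-closed} if every $n\in U$ satisfies
\begin{equation}\label{eq:closed}
n\geqslant m\ \Rightarrow\ n-p\in U\qquad\text{and}\qquad
n\leqslant-m\ \Rightarrow\ n+p\in U.
\end{equation}
It is \emph{locally $(m,p)$-closed} if \eqref{eq:closed} holds for those
$n\in U$ that lie in the \emph{window} $(-2m,2m)$.
\end{definition}

An $(m,p)$-closed set meets each of the $2p$ progressions
\begin{equation}\label{eq:rays}
m+i,\ m+i+p,\ \dots\qquad\text{and}\qquad -m-i,\ -m-i-p,\ \dots
\qquad(0\leqslant i<p)
\end{equation}
in an initial segment, finite or infinite, and so it is semilinear.
Conversely, finitely many semilinear sets have a common period $p$, and
they are all $(m,p)$-closed once $m$ is large enough.

\begin{lemma}[Window Lemma]\label{lem:window}
Let $(m,p)$ be admissible. If all components of $\E$ are locally
$(m,p)$-closed, then they are all $(m,p)$-closed.
\end{lemma}

\begin{proof}
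We show, for all variables at once and by induction on the height of a
derivation of $n\in L_X$, that $n\geqslant m$ implies $n-p\in L_X$. For
$n<2m$ this is the hypothesis. Let $n\geqslant2m$. By admissibility, the
last rule of the derivation is not of the form $X\supseteq\{c\}$, which
leaves two cases.
\begin{itemize}
\item The last rule is $X\supseteq Y\cap Z$. Then $n\in L_Y$ and
$n\in L_Z$ have lower derivations. By induction, $n-p$ lies in both sets,
and hence in $L_X$.
\item The last rule is $X\supseteq Y+Z$. Then $n=y+z$, where $y\in L_Y$
and $z\in L_Z$ have lower derivations. As $n\geqslant2m$, one summand is
at least $m$, say $y$. By induction, $y-p\in L_Y$, and so
$n-p=(y-p)+z\in L_X$.
\end{itemize}
The argument for $n\leqslant-m$ is symmetric.
\end{proof}

The induction is on derivations and not on $|n|$, so it does not matter
that $y$ may be much larger than $n$. The hypothesis of
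Lemma~\ref{lem:window} is not yet an r.e.\ condition, since verifying it
requires knowing which numbers of the window are \emph{not} derivable. We
get this information from a computable approximation of $L$ from above.

\begin{lemma}\label{lem:hull}
For each admissible $(m,p)$, there is a least solution $M^{m,p}$ of $\E$
among those whose sets are all $(m,p)$-closed. One can compute Presburger
definitions of its sets.
\end{lemma}

\begin{proof}
Assigning $\Z$ to every variable gives such a solution. The intersection
of all such solutions is again one, which proves existence.

An $(m,p)$-closed set $U$ is determined by finitely many parameters: one
bit for each point of $(-m,m)$, and the lengths of its initial segments in
the progressions \eqref{eq:rays}, with $-1$ standing for infinity. Since
$m$ and $p$ are fixed, $n\in U$ is a Presburger formula in $n$ and these
parameters. Thus the statement ``the parameters describe an $(m,p)$-closed
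solution that is contained in every such solution'' is also a Presburger
formula. It is satisfiable, and we find satisfying parameters by
enumeration, using the decidability of Presburger arithmetic.
\end{proof}

\begin{theorem}[Finite Certificates]\label{thm:certificate}
The system $\E$ is periodic iff there is an admissible pair $(m,p)$ with
\begin{equation}\label{eq:certificate}
M^{m,p}_X\cap(-2m,2m)\subseteq L_X\quad\text{for every variable }X.
\end{equation}
For every such pair, $L=M^{m,p}$.
\end{theorem}

\begin{proof}
If $\E$ is periodic, its components are $(m,p)$-closed for some admissible
pair. Then $L=M^{m,p}$, and \eqref{eq:certificate} holds.

Conversely, assume \eqref{eq:certificate}. Since $M^{m,p}$ is a solution,
$L\subseteq M^{m,p}$. Let $n\in L_X$ with $m\leqslant n<2m$. Then
$n\in M^{m,p}_X$, so $n-p\in M^{m,p}_X$. As $0\leqslant n-p<2m$, we get
$n-p\in L_X$ from \eqref{eq:certificate}. The negative side is symmetric,
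so all components are locally $(m,p)$-closed. By Lemma~\ref{lem:window}
they are $(m,p)$-closed. Hence they are semilinear, and
$M^{m,p}\subseteq L$ by the minimality of $M^{m,p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
By Lemma~\ref{lem:hull}, condition \eqref{eq:certificate} asserts that a
computable finite list of statements have derivations. Search for these
derivations for all admissible pairs in parallel, and output $M^{m,p}$ for
the first pair that succeeds. This is correct by
Theorem~\ref{thm:certificate}. For a TBox $\T$, run the algorithm on
$\E_\T$ and apply Proposition~\ref{prop:corr}.
\end{proof}

\begin{example}[Example~\ref{ex:init} cont'd]
The set $S_\T(\mn{Open},\mn{Audit})$ is the least solution of
$X\supseteq\{3\}$, $X\supseteq\{5\}$, $X\supseteq X+X$. For $(m,p)=(6,1)$,
the approximation $M^{6,1}$ is $\{3,5,6,7,\dots\}$, and the search for a
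derivation of $7$ never ends. For $(9,1)$ it is $\{3,5,6,8,9,\dots\}$.
Deriving its elements below $18$ certifies the whole set.
\end{example}

\begin{remark}
The factor $2$ in the window cannot be lowered. Write Je\.z's grammar for
the powers of $4$ \cite{Jez08} as a system whose only constant is $1$, and
replace this constant by $m-1$. The new system is not periodic. Yet its
components consist of positive multiples of $m-1$, so \eqref{eq:closed}
holds vacuously for $|n|<2m-2$.
\end{remark}

\section{Basic TBoxes and a single equation}\label{sec:basic}

A TBox without conjunctions is ultimately periodic. So is a TBox without a
pair $A\sqs\exists r.C$, $\exists r.D\sqs B$ over a rigid role, by
Lemma~\ref{lem:freeze}: all second summands in $\E_\T$ are then finite.
We show that one occurrence of each of these three inclusions gives the
full power of \TELn, up to an encoding.

\begin{definition}
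For finite sets $K,F,F'\subseteq\Z$, the \emph{basic} TBox $\T(K,F,F')$
consists of the inclusions
\[
B\sqs\exists r.I\qquad \exists r.B\sqs C\qquad A\sqcap A'\sqs B,
\]
where $r$ is rigid, together with $I\sqs\Next^kB$ for $k\in K$,
$C\sqs\Next^fA$ for $f\in F$, and $C\sqs\Next^fA'$ for $f\in F'$.
\end{definition}

\begin{theorem}[Systems to Basic TBoxes]\label{thm:basic}
The following statements hold.
\begin{enumerate}
\item From a system $\E$ and a variable $X$ one can compute a basic TBox
$\T$ and integers $q\geqslant1$ and $o$ such that $\T$ is ultimately
periodic iff $\E$ is periodic, and $n\in L_X$ iff $qn+o\in S_\T(I,B)$.
\item From a non-negative system $\E$ one can compute a basic \TELf-TBox
that is ultimately periodic iff $\E$ is periodic.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:corr}, the set $S_\T(I,B)$ of a basic TBox is the
least $U$ with
\begin{equation}\label{eq:single}
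U\supseteq K\cup\bigl((U+U+F)\cap(U+U+F')\bigr).
\end{equation}
The second summands in $\E_\T$ are singletons and $X_{I,B}$. By
Lemma~\ref{lem:freeze}, $\T$ is therefore ultimately periodic iff this
least $U$ is semilinear. It remains to encode a system in
\eqref{eq:single}. We store different sets in different residue classes,
an idea of Je\.z and Okhotin \cite{JO11}. The additional difficulty is
that all rules must share one intersection without interfering with each
other.

Call a system \emph{binary} if each rule has the form $X\supseteq\{c\}$ or
\begin{equation}\label{eq:binary}
X\supseteq(Y+Z)\cap(Y'+Z').
\end{equation}
Any system can be made binary using a variable $O$ with the single rule
$O\supseteq\{0\}$: write $Y\cap Z$ as $(Y+O)\cap(Z+O)$, and $Y+Z$ as
$(Y+Z)\cap(Y+Z)$. For the future fragment we must avoid the constant $0$,
which is done in Appendix~\ref{app:positive}.

\begin{lemma}\label{lem:positive}
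From a non-negative system $\E$ one can compute a binary system, with all
constants at least $1$, that is periodic iff $\E$ is.
\end{lemma}

Let $\E$ be binary. For a rule $\rho$, let $L_\rho$ be the value of its
right-hand side under $L$. Each $L_X$ is the union of the sets $L_\rho$
over the rules for $X$, so $\E$ is periodic iff all $L_\rho$ are
semilinear. A \emph{token} is a pair $\theta=(\rho,s)$ of a rule and a
\emph{copy number} $s\in\{1,2,3,4\}$, and we put $L_\theta=L_\rho$. Assign
distinct powers of $6$ to the tokens as \emph{weights} $\omega(\theta)$.
Let $w$ be the largest weight and $q=5w+1$. For each $s$, fix
\[
\lambda(s)\in\{1,2\}\setminus\{s\}\qquad\text{and}\qquad
\lambda'(s)\in\{3,4\}\setminus\{s\}.
\]
Let $\theta=(\rho,s)$, with $\rho$ as in \eqref{eq:binary}. A triple
$(\theta,\eta,\zeta)$ is a \emph{left triple} if $\eta=(\sigma,\lambda(s))$
and $\zeta=(\tau,\lambda(s))$, where $\sigma$ is a rule for $Y$ and $\tau$
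is a rule for $Z$. \emph{Right triples} are defined in the same way with
$Y'$, $Z'$ and $\lambda'$. Set
\begin{align*}
K&=\{qc+\omega(\rho,s)-2w\mid \rho\text{ is a rule }X\supseteq\{c\},\ 1\leqslant s\leqslant4\},\\
F&=\{\omega(\theta)-\omega(\eta)-\omega(\zeta)+2w\mid(\theta,\eta,\zeta)\text{ is a left triple}\},
\end{align*}
and define $F'$ like $F$, using right triples.

\begin{lemma}\label{lem:encode}
The least solution of \eqref{eq:single} is
$U=\{qn+\omega(\theta)-2w\mid \theta\text{ a token},\ n\in L_\theta\}$.
\end{lemma}

\begin{proof}
We first show that $U$ is a solution. Clearly $K\subseteq U$. Let
$u\in(U+U+F)\cap(U+U+F')$. There are tokens $\theta_1,\dots,\theta_4$,
numbers $n_i\in L_{\theta_i}$, a left triple $(\theta,\eta,\zeta)$ and a
right triple $(\theta',\eta',\zeta')$ such that
\begin{align*}
u+2w&=q(n_1+n_2)+\omega(\theta_1)+\omega(\theta_2)+\omega(\theta)-\omega(\eta)-\omega(\zeta)\\
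&=q(n_3+n_4)+\omega(\theta_3)+\omega(\theta_4)+\omega(\theta')-\omega(\eta')-\omega(\zeta').
\end{align*}
Hence the total weights of the multisets
\[
\{\theta_1,\theta_2,\theta,\eta',\zeta'\}\qquad\text{and}\qquad
\{\theta_3,\theta_4,\theta',\eta,\zeta\}
\]
are congruent modulo $q$. Both totals lie in $[5,5w]$, so they are equal.
A sum of five powers of $6$ determines its summands, so the multisets are
equal.

By their copy numbers, $\eta$ and $\zeta$ differ from $\theta$, $\eta'$
and $\zeta'$. Thus $\{\eta,\zeta\}=\{\theta_1,\theta_2\}$ as multisets,
which leaves $\{\theta,\eta',\zeta'\}=\{\theta_3,\theta_4,\theta'\}$.
Again by copy numbers, $\theta'$ differs from $\eta'$ and $\zeta'$. So
$\theta'=\theta$ and $\{\eta',\zeta'\}=\{\theta_3,\theta_4\}$. It follows
that $u=qn+\omega(\theta)-2w$, where
\[
n=n_1+n_2=n_3+n_4\in(L_\eta+L_\zeta)\cap(L_{\eta'}+L_{\zeta'})\subseteq L_\theta.
\]
Therefore $u\in U$.

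Now let $U'$ be any solution. We show by induction that if $n$ has a
derivation ending with the rule $\rho$, then $qn+\omega(\theta)-2w\in U'$
for all four tokens $\theta=(\rho,s)$. For a constant rule this number is
in $K$. For a rule \eqref{eq:binary} we have $n=y+z$, with $y\in L_Y$ and
$z\in L_Z$ derived by some last rules $\sigma$ and $\tau$. Let
$(\theta,\eta,\zeta)$ be the corresponding left triple. By induction,
$qy+\omega(\eta)-2w$ and $qz+\omega(\zeta)-2w$ are in $U'$. Adding them to
the element of $F$ given by the triple yields
$qn+\omega(\theta)-2w\in U'+U'+F$. The same argument applies to $F'$, so
the number is in $U'$. Hence $U\subseteq U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
The weights are distinct modulo $q$. By Lemma~\ref{lem:encode},
$n\in L_\theta$ iff $qn+\omega(\theta)-2w\in U$. In particular, $U$ is
semilinear iff all $L_\theta$ are. So $\T(K,F,F')$ is ultimately periodic
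iff the binary system is periodic.

For (i), make $\E$ binary and add the rule
$\rho\colon X^*\supseteq(X+O)\cap(X+O)$ for a fresh variable $X^*$. Then
$L_\rho=L_X$, and we take $o=\omega(\rho,1)-2w$. For (ii), start from the
system given by Lemma~\ref{lem:positive}. The sets $F$ and $F'$ are always
contained in $\N$, and so is $K$ when all constants are at least $1$.
\end{proof}

\section{Ultimate periodicity and temporal atomic queries}\label{sec:consequences}

\subsection{Undecidability results}

We first answer the two questions of \cite{BGT25}. The closest earlier
result is that finiteness and co-finiteness are $\Sigma_1$-complete for
unary conjunctive grammars with one nonterminal \cite{JO11}.

\begin{theorem}\label{thm:complete}
The following problems are $\Sigma_1$-complete.
\begin{enumerate}
\item Is a given \TELn-TBox ultimately periodic? Hardness already holds
for basic \TELf-TBoxes.
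\item Do all nonterminals of a given unary conjunctive grammar generate
regular languages?
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:effective}. By
Theorem~\ref{thm:basic}(ii), both lower bounds follow if we reduce the
halting problem to periodicity of non-negative systems.

Let $M$ be a Turing machine without input that, if it halts, outputs $0$
or $1$. For $i\in\{0,1\}$, let $M_i$ accept the empty word if $M$ outputs
$i$, and accept nothing else. Encode the letters of $\mathrm{VALC}(M_i)$
by distinct digit blocks of equal length that begin with $1$, and let
$H_i$ be the resulting set of numbers. If $M$ halts, then
$H_0\cup H_1=\{h\}$ for some $h>0$. Otherwise $H_0\cup H_1$ is empty, and
we put $h=\infty$ and read $[0,h]$ as $\N$. An injective morphism
preserves linear languages and commutes with intersection. So
Theorems~\ref{thm:JO} and~\ref{thm:BB} give a non-negative system $\E$
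whose components include
\[
H_0,\qquad H_1,\qquad G=\N\setminus(H_0\cup H_1),\qquad
P=\{10^j\mid j\in\N\}.
\]
We use the same names for the corresponding variables.

Obtain $\E_M$ from $\E$ by replacing each rule $X\supseteq\varphi$ with
$X\supseteq\varphi\cap W$, for a fresh variable $W$, and adding
\[
W\supseteq\{0\}\qquad W\supseteq(W\cap G)+\{1\}.
\]
We claim that the least solution of $\E_M$ assigns $[0,h]$ to $W$, and
$L_X\cap[0,h]$ to each variable $X$ of $\E$, where $L$ is the least
solution of $\E$. This assignment is a solution, because $h\notin G$. For
minimality, suppose that all of $[0,n]$ is derivable for $W$. A derivation
in $\E$ of a number at most $n$ only involves numbers in $[0,n]$, so it
can be repeated in $\E_M$. If $n<h$, this applies to $n\in G$, and we
derive $n+1$ for $W$. The claim follows by induction on $n$.

If $M$ halts, all components of $\E_M$ are thus finite. If it does not,
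one of them is $P$, which is not semilinear.
\end{proof}

Our results on TAQA use the next lemma, proved in Appendix~\ref{app:diff}.
It sharpens the theorem of Je\.z and Okhotin \cite{JO16} that every r.e.\
set is a component of a system. As in their work, a computation is erased
by subtraction. The new point is that a single layer of subtractions,
applied at the very end, is enough.

\begin{lemma}\label{lem:diff}
From an r.e.\ set $R\subseteq\Z$ one can construct a non-negative system
with components $U_1,V_1,U_3,V_3$ such that
$R=(U_1-V_1)\cap(U_3-V_3)$, where $U-V=\{u-v\mid u\in U,\ v\in V\}$.
\end{lemma}

One difference would not do. If $U-V$ is a nonempty subset of $\N$, then
$V$ is finite, and so $U-V$ is decidable, as components of non-negative
systems are.

\begin{theorem}\label{thm:data}
The following statements hold.
\begin{enumerate}
\item There is a basic TBox for which TAQA is $\Sigma_1$-complete, already
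over the ABox $\{I(b,0)\}$.
\item For every r.e.\ set $R\subseteq\Z$ there is a \TELf-TBox $\T$ with
one rigid concept name $Q$ such that, for all $n\in\Z$,
\[
(\T,\{I(b,0),J(b,n)\})\models Q(b,0)\quad\text{iff}\quad n\in R.
\]
Hence TAQA in \TELf{} with one rigid concept name is $\Sigma_1$-complete
for data complexity.
\end{enumerate}
\end{theorem}

\begin{proof}
TAQA is in $\Sigma_1$ by Proposition~\ref{prop:corr}.

(i) Negating all constants of a system negates its components. By
Lemma~\ref{lem:diff}, every r.e.\ set $R$ is therefore a component of a
system. Take a $\Sigma_1$-complete $R$ and apply
Theorem~\ref{thm:basic}(i). Then $n\in R$ iff
$(\T,\{I(b,0)\})\models B(b,qn+o)$.

(ii) Let $\E$ be given by Lemma~\ref{lem:diff}. Take the union of $\T_\E$
and a copy of it with disjoint names, in which $I$ becomes $J$ and $V_a$
becomes $V'_a$. For $a\in\{1,3\}$, add
\[
U_a\sqcap V'_a\sqs D_a\qquad D_a\sqs\Next D_a\qquad D_1\sqcap D_3\sqs Q.
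\]
By Proposition~\ref{prop:corr}, $b$ is entailed to be in $U_a$ exactly at
the times in the set $U_a$, and in $V'_a$ exactly at the times in
$\{n\}+V_a$. So $D_a$ is entailed for $b$ at all sufficiently late times
if $n\in U_a-V_a$, and never otherwise. As $Q$ is rigid, $Q(b,0)$ is
entailed iff $n$ belongs to both differences.
\end{proof}

Part (ii) does not come from an undecidable shift set. In that TBox, each
$S_\T(A,Q)$ is $\emptyset$ or $\Z$. The remaining shift sets are those of
a \TELf-TBox, and hence decidable.

\begin{remark}\label{rem:single}
It is essential in Theorem~\ref{thm:complete} that \emph{all} shift sets
are considered. Whether one given set $S_\T(A,B)$ is semilinear is a
$\Sigma_3$-complete problem. Membership is immediate, since shift sets are
r.e. For hardness, let $R\subseteq\N$ be r.e. The set
$\N\setminus\{2^i\mid i\in\N\setminus R\}$ is r.e., so it is effectively a
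shift set by Lemma~\ref{lem:diff} and the translation $\T_\E$. It is
semilinear iff $R$ is cofinite, which is a $\Sigma_3$-complete property
\cite{Rog67}.
\end{remark}

\subsection{Decidability results}

Although ultimately periodic TBoxes cannot be recognised by a terminating
procedure, they can all be handled by the same one.

\begin{theorem}\label{thm:uniform}
The following statements hold.
\begin{enumerate}
\item TAQA with ultimately periodic \TELn-TBoxes is decidable for combined
complexity. Moreover, given such a TBox $\T$ and any $\A$, $B$ and $a$,
one can compute a Presburger definition of
$\{n\mid(\T,\A)\models B(a,n)\}$.
\item No algorithm answers these queries within a computable time bound,
even for ultimately periodic basic TBoxes.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $a$ or $B$ does not occur in $(\T,\A)$, the set is empty. Every
second summand of $\E_{\T,\A}$ has as its value a shift set or a set with
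at most one element. So $\E_{\T,\A}$ is periodic by
Lemma~\ref{lem:freeze}. The algorithm of Theorem~\ref{thm:effective} halts
on it and returns the value of $X_{a,B}$.

(ii) Extend the system $\E_M$ from the proof of Theorem~\ref{thm:complete}
with $X\supseteq H_1$ and $X\supseteq X+\{-1\}$, for a fresh variable $X$.
If $M$ halts, the extended system is periodic, and $0\in L_X$ iff $M$
outputs $1$. Theorem~\ref{thm:basic}(i) turns it into a basic TBox $\T_M$
and a number $o$. Whenever $M$ halts, $\T_M$ is ultimately periodic, and
$(\T_M,\{I(b,0)\})\models B(b,o)$ iff $M$ outputs $1$.

Suppose that an algorithm met a computable time bound. Run it on this
instance until the bound expires, and accept $M$ if it has answered yes.
This decides a set of machines that contains all those with output $1$ and
none with output $0$. These two sets are recursively inseparable
\cite{Rog67}, a contradiction.
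\end{proof}

By Theorem~\ref{thm:effective}, the periodic pattern required by the
polynomial-space procedure of \cite{GJK16} can be computed from the TBox
alone. As a special case, Theorem~\ref{thm:uniform} covers \TELl-TBoxes
with local roles, for which the translation into grammars in \cite{BGT25}
is non-constructive.

\section{Discussion}

Ultimate periodicity of \TELn-TBoxes is undecidable, but no harder than
the halting problem (Theorem~\ref{thm:complete}). The reason is that a
large sum has a large summand. A failure of \eqref{eq:closed} far from the
origin can thus be traced back, along a derivation, to a failure inside
the window. This failure may occur in a different component, which
explains why one shift set is harder to analyse than all of them together
(Remark~\ref{rem:single}). For grammars, Lemma~\ref{lem:window} gives a
necessary and sufficient condition for all nonterminals to generate
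regular languages, once the rules are in the form \eqref{eq:rules}.

The syntactic boundary is exact. A TBox that lacks one of the three kinds
of non-temporal inclusion found in a basic TBox is ultimately periodic.
With one inclusion of each kind, both ultimate periodicity and query
answering for a fixed TBox are undecidable (Theorems~\ref{thm:complete}
and~\ref{thm:data}).

We do not characterise the TBoxes for which TAQA is decidable. Ultimate
periodicity is sufficient but not necessary, as \TELf{} shows
\cite{BGT25}, and decidability of the shift sets is necessary but not
sufficient (Theorem~\ref{thm:data}). We also leave open whether every
r.e.\ Turing degree is the degree of TAQA for some fixed TBox, when ABoxes
may use all of its names.

\appendix

\section{Proofs of Lemma~\ref{lem:freeze} and Proposition~\ref{prop:corr}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:freeze}]
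Replace each rule $X\supseteq Y+Z$ by $X\supseteq Y+L_Z$, and let $L'$ be
the least solution of the new rules. Since $L$ satisfies them,
$L'\subseteq L$. Then $L'_Y+L'_Z\subseteq L'_Y+L_Z\subseteq L'_X$, so $L'$
is a solution of $\E$. Hence $L'=L$.

As $L_Z$ is semilinear, the relation $t-s\in L_Z$ is definable in monadic
second-order logic over $(\Z,<,0)$. So is each $L'_X$, being the set of
numbers that belong to $X$ in all solutions of the new rules. Map
$n\geqslant0$ to $2n$ and $n<0$ to $-2n-1$. The image of $L'_X$ is
definable in monadic second-order logic over $(\N,<)$, and thus ultimately
periodic \cite{Buc62}. Therefore $L'_X$ is semilinear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
The sets of entailed times named in the proposition satisfy the rules. For
\eqref{eq:null}, an element in $A$ at time $t$ has an $r$-successor in $C$
at time $t$. This successor is in $D$ at time $t+n$ for every
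$n\in S_\T(C,D)$, and the edge is present at that time if $r$ is rigid or
$n=0$. The other rules are immediate. So the least solution is contained
in these sets.

For the converse, write $L_{d,B}$ for the least value of $X_{d,B}$. We
build a model whose elements are paths. Each name $d$ is a path. If $\pi$
is a path, $A\sqs\exists r.C\in\T$ and $t\in L_{\pi,A}$, then
$\pi'=\pi\,(r,C,t)$ is a path, and we set $L_{\pi',B}=\{t\}+L_{C,B}$. Put
$\pi$ in $B$ exactly at the times in $L_{\pi,B}$. Put $(\pi,\pi')$ in $r$
at time $t$, add the role facts of $\A$, and extend the edges of rigid
roles to all times. Individual names outside $\A$ are added as isolated
elements.

The sets $L_{\pi,\cdot}$ are a common translate of the sets $L_{d,\cdot}$
for some $d$, so they satisfy \eqref{eq:shift}--\eqref{eq:null}. Thus the
inclusions $A\sqs\Next^nB$ and $A\sqcap A'\sqs B$ hold. The inclusions
$A\sqs\exists r.C$ hold by \eqref{eq:seed}, and the concept facts by
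\eqref{eq:fact}. Consider $\exists r.D\sqs B$. For edges given by $\A$, it
holds by \eqref{eq:edge}. Suppose that an edge from $\pi$ to
$\pi'=\pi\,(r,C,t)$ is present at time $n$, and that $\pi'$ is in $D$ at
time $n$. Then $n-t\in L_{C,D}$, with $n=t$ if $r$ is local, and
$t\in L_{\pi,A}$ for some $A\sqs\exists r.C\in\T$. Now \eqref{eq:null}
gives $n\in L_{\pi,B}$.

We thus have a model of $(\T,\A)$ in which $a$ is in $B$ only at the times
in $L_{a,B}$. In it, the path $A$ is in the concept $A$ at time $0$, and
in $B$ only at the times in $L_{A,B}$. This gives the reverse inclusions.
\end{proof}

\section{Proof of Lemma~\ref{lem:positive}}\label{app:positive}

Let $\E$ be non-negative, with $v$ variables and least solution $L$. A
derivation of $0$ involves no other number, so we can compute which
components contain $0$. Call a triple of variables $(X,Y,Z)$ a \emph{step}
if one of the following holds:
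\begin{itemize}
\item $X\supseteq Y\cap Z$ is a rule;
\item $X=Y=Z$;
\item $Y=Z$, and $X\supseteq Y+W$ or $X\supseteq W+Y$ is a rule for some
$W$ with $0\in L_W$.
\end{itemize}
Let $\E^+$ have variables $X^0,\dots,X^v$ for each variable $X$, and the
rules
\begin{align*}
&X^0\supseteq\{c\} &&\text{for each rule }X\supseteq\{c\}\text{ with }c>0,\\
&X^0\supseteq Y^v+Z^v &&\text{for each rule }X\supseteq Y+Z,\\
&X^{t+1}\supseteq Y^t\cap Z^t &&\text{for each step }(X,Y,Z)\text{ and }0\leqslant t<v.
\end{align*}
Only positive numbers are derivable in $\E^+$. We show by induction on
$n>0$ that $n$ is derivable for $X^v$ iff $n\in L_X$. By the induction
hypothesis, $n$ is derivable for $X^0$ iff some rule for $X$ in $\E$
yields $n$ as a constant or as a sum of two positive numbers from the
relevant components. Every other inference of $n$ in $\E$ is a step
applied to $n$ itself, and all steps are sound for $L$. So
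$\{X\mid n\in L_X\}$ is the closure under steps of the set of those $X$
for which $n$ is derivable for $X^0$. This closure is reached in at most
$v$ rounds, which proves the claim.

The components of $\E^+$ thus include the sets $L_X\setminus\{0\}$, and
the others are obtained from these and from singletons by finitely many
unions, intersections and sums. So $\E^+$ is periodic iff $\E$ is.

Finally, let $g=2v+1$, add a variable $O$ with the rule $O\supseteq\{1\}$,
and replace the three kinds of rules by
\[
X^0\supseteq\{gc-2v\},\qquad
X^0\supseteq(Y^v+Z^v)\cap(Y^v+Z^v),\qquad
X^{t+1}\supseteq(Y^t+O)\cap(Z^t+O).
\]
This system is binary and its constants are at least $1$. We have
$(gy-v)+(gz-v)=g(y+z)-2v$. So an induction on derivations, in each
direction, shows that the new value of $X^t$ is the image of its value in
$\E^+$ under $n\mapsto gn-2v+t$. This map preserves and reflects
semilinearity. \qed

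\section{Proof of Lemma~\ref{lem:diff}}\label{app:diff}

Let $D$ be the set of decimal digits, and write $\overleftarrow{v}$ for
the reversal of a word $v$. For $n\in\Z$, let $v(n)$ be the decimal
notation of $|n|$ and $\ell(n)$ its length. Let $w(n)$ be the sign of $n$
($+$ for $0$) followed by $\overleftarrow{v(n)}$. Take a deterministic
machine $M$ that accepts exactly the words $w(n)$ with $n\in R$, and put
$z(n)=w(n)\,\natural\,C_M(w(n))$ for such $n$. By Theorem~\ref{thm:BB},
$\{z(n)\mid n\in R\}=\Lambda_1\cap\Lambda_2$ for linear languages over an
alphabet $\Delta$, which we may assume contains $D$, the signs and
$\natural$.

Let $h_1$ be a morphism that sends the letters of $\Delta$ to distinct
words of equal length in $1\{0,1\}^*$. Let $h_3$ be the same morphism with
the digit $1$ replaced by $3$. For $a\in\{1,3\}$ and $n\in R$, consider
the two numbers with decimal notations
\[
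h_a(z(n))\,02\,v(n)\qquad\text{and}\qquad h_a(z(n))\,02\,0^{\ell(n)}.
\]
Call them $x_a(n)$ and $y_a(n)$, in this order if $n\geqslant0$ and in the
opposite order if $n<0$. Then $x_a(n)-y_a(n)=n$. Set
$U_a=\{x_a(n)\mid n\in R\}$ and $V_a=\{y_a(n)\mid n\in R\}$.

\paragraph{The sets are components}
The notations of the elements of $U_a$ form the intersection of
$h_a(\Lambda_1)\,02\,D^*$, $h_a(\Lambda_2)\,02\,D^*$ and
\[
\bigl\{h_a({+}\overleftarrow{v}\,\natural\,\gamma)\,02\,v,\ \
h_a({-}\overleftarrow{v}\,\natural\,\gamma)\,02\,0^{|v|}
\bigm| v\in D^+,\ \gamma\in\Delta^*\bigr\}.
\]
Indeed, $h_a$ is injective and does not use the digit $2$, so the first
$2$ of a word determines the same factorisation in all three languages.
The first two languages are linear. So is the third: a linear grammar
generates the pairs $h_a(d)\cdots d$ (or $h_a(d)\cdots0$) from the outside
in, and then the regular middle part. For $V_a$, exchange the two signs.
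Theorem~\ref{thm:JO} gives non-negative systems for the four sets, and we
take their disjoint union.

\paragraph{The intersection is $R$}
Clearly $R\subseteq U_a-V_a$. For the converse, we claim that for distinct
$n,n'\in R$ there is $j\in\N$ with
\begin{equation}\label{eq:junk}
\bigl(a-\tfrac12\bigr)10^j<|x_a(n)-y_a(n')|<\bigl(a+\tfrac12\bigr)10^j.
\end{equation}
Write $x_a(n)=ae+s$, where $e$ has the notation $h_1(z(n))\,0^{\ell(n)+2}$
and $0\leqslant s<10^{\ell(n)+1}$. Write $y_a(n')=ae'+s'$ in the same way.
Number the digit positions from $0$, starting on the right. Neither of
$z(n)$ and $z(n')$ is a prefix of the other, since this already holds for
$w(n)\natural$ and $w(n')\natural$. So $e\neq e'$, and we let $j$ be the
highest position at which they differ.

If $e$ and $e'$ have different lengths, $j$ is the leading position of the
longer one. If they have the same length, $j$ lies within both prefixes
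$h_1(z(n))$ and $h_1(z(n'))$. In either case
$j\geqslant\max(\ell(n),\ell(n'))+2$, and so $|s-s'|<10^{j-1}$. All digits
of $e$ and $e'$ are $0$ or $1$, so $|e-e'|$ differs from $10^j$ by less
than $10^j/9$. Hence $|x_a(n)-y_a(n')|$ differs from $a\cdot10^j$ by less
than $(\frac a9+\frac1{10})10^j<\frac12\cdot10^j$. This proves
\eqref{eq:junk}.

An element of $(U_1-V_1)\cap(U_3-V_3)$ outside $R$ would therefore have an
absolute value both in some interval $(0.5\cdot10^j,\,1.5\cdot10^j)$ and
in some interval $(2.5\cdot10^{k},\,3.5\cdot10^{k})$. These intervals are
disjoint for all $j$ and $k$, so there is no such element. \qed

\end{document}
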